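\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prp}[equation]{Proposition}
\newtheorem{tme}[equation]{Theorem-Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand\G{\mathcal G}
\newcommand\Hc{\mathcal H}
\newcommand\ZZ{\mathbb Z}
\newcommand\p{\partial}
\newcommand\ka{\varkappa}
\newcommand\si{\sigma}
\newcommand\be{\beta}
\newcommand\ph{\varphi}
\newcommand\bb{\overline b}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Compounds of filling random walks]{Compounds of filling random walks\\ on the modular group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forghani and Kaimanovich showed that the step distributions on $\PSL(2,\ZZ)\cong\ZZ_2*\ZZ_3$ whose harmonic measure lies in the conformal class are closed neither under convolutions nor under convex combinations. We give a short proof of their theorem. The harmonic measures in our examples come from fixed points in a triangle, and their singularity is established without computing them: it follows from the fact that a distribution on three points with two different reflection symmetries is uniform.
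\end{abstract}

\maketitle

\section*{Introduction}

\textbf{\S 1. Measures vs measure classes.} Stationarity is a linear condition. A measure preserved by two Markov operators is therefore also preserved by their \textsf{compounds}, that is, by their product and by their convex combinations. This argument breaks down when the operators preserve two different measures from the same measure class. Random walks on groups are a natural place to see whether its conclusion survives.

\medskip

\textbf{\S 2. Filling random walks.} Let $G$ be a non-elementary hyperbolic group with a word distance. Its boundary $\p G$ carries the \textsf{conformal measure class}, which contains the Patterson measures and the Hausdorff measure of a visual metric, see \textsc{Coornaert} \cite{Coornaert93}. A probability measure $\mu$ on $G$ is \textsf{non-degenerate} if its support generates $G$ as a semigroup. The random walk with such a step distribution converges to $\p G$, and the law of its limit is the \textsf{harmonic measure} of $\mu$. Following \textsc{Forghani -- Kaimanovich} \cite{FK25}, we call $\mu$ \textsf{filling} if its harmonic measure belongs to the conformal class. For finitely supported $\mu$ this is equivalent to having maximal entropy, see \textsc{Gou\"ezel -- Math\'eus -- Maucourant} \cite[Theorem~1.2]{GMM18}.

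\medskip

\noindent
\textbf{Question} (\cite[Question C]{FK25})\textbf{.} Must a compound of two filling measures be filling?

\medskip

\textbf{\S 3. The main result.} The main theorem of \cite{FK25} gives a negative answer, for both kinds of compounds, on the modular group
$$
\G=\{e,a\}*\{e,b,\bb\}=\ZZ_2*\ZZ_3\cong\PSL(2,\ZZ)
$$
with the word distance determined by $a$, $b$ and $\bb=b^{-1}$. We prove it in the following explicit form. \emph{Throughout the paper a group element is identified with the unit mass at it, and convolution is written as juxtaposition.}

\medskip

\noindent
\textbf{Main Theorem.} Let $u=\frac13(e+b+\bb)$. The finitely supported probability measures
$$
\mu_1=\tfrac12(ua+b)\;,\qquad \mu_2=\tfrac12(ua+a)\;,\qquad \mu_3=a\mu_1a
$$
on $\G$ are non-degenerate and filling. The convex combinations $t\mu_1+(1-t)\mu_2$ with $0<t<1$ and the convolution $\mu_1\mu_3$ are non-degenerate, and their harmonic measures are singular to the conformal class. In particular, none of these compounds is filling.

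\medskip

\textbf{\S 4. Earlier work.} The proof in \cite{FK25} finds the harmonic measure of every non-degenerate step distribution on $\{a,b,\bb,ba,\bb a\}$. It expresses this measure in terms of passage probabilities, derives a system of three quadratic equations for them, and proves its unique solvability by means of a Radon -- Nikodym problem for boundary cocycles. Elimination then shows that the filling measures form a quadric, on which the examples are located.

Three ingredients of our proof are taken from \cite{FK25}: steps of the form $k$ and $ka$ with $k\in\ZZ_3$, the family of boundary measures which they call Minkowski and Denjoy measures, and the identity $\mu(a\mu a)=(\mu a)^2$. A direct check of stationarity also appears there, in a remark on an example of Letac and Piccioni. The idea of prescribing the form of the harmonic measure and obtaining its parameters from a fixed point theorem is due to \textsc{Mairesse} \cite{Mairesse05}, see also \textsc{Mairesse -- Math\'eus} \cite{MM07}. Our equation \eqref{eq:fix} is of the same kind as their ``traffic equations''. For the history of such measures see \textsc{Kaimanovich} \cite{Kaimanovich26}. The parallel question on convex combinations of Liouville measures was settled, by unrelated methods, by \textsc{Forghani -- Frisch} \cite{FF26}.

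\medskip

\textbf{\S 5. The construction.} What is new here is the choice of the examples and the way their singularity is detected. Half of the mass of each step is spread uniformly over a coset of $\ZZ_3$. Stationarity then becomes a single fixed point equation for a distribution $w$ on $\ZZ_3$, and the walk is filling exactly when $w(b)=w(\bb)$. For the compounds the equation would turn this symmetry into a second one, which is impossible. Thus, we need neither to solve the equation for the compounds nor to discuss the uniqueness of its solution. Besides the standard characterization of the harmonic measure as the only stationary one, we use just Brouwer's theorem in dimension two and the law of large numbers.

\medskip

\textbf{\S 6. Organization of the paper.} Section~\ref{sec:1} introduces the boundary measures, and Section~\ref{sec:2} proves the Main Theorem. The closing remarks are not used in the proof; the last of them answers Question~G of \cite{FK25} on symmetric measures.

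\section{Modular group and Minkowski -- Denjoy measures} \label{sec:1}

\subsection{Boundary and its conformal class}

Put $K=\{e,b,\bb\}$. The boundary $\p\G$ is the space of infinite words in which $a$ alternates with letters from $\{b,\bb\}$, and $\G$ acts on it by concatenation and reduction. Every boundary point is uniquely written as
\begin{equation} \label{eq:word}
k\,a\be_1a\be_2a\cdots\;,\qquad k\in K,\quad \be_i\in\{b,\bb\}\;,
\end{equation}
where $k=e$ for the words that begin with $a$. The visual distance between two words is $\exp(-m)$, where $m$ is the length of their longest common prefix. The conformal class is the class of the Hausdorff measure $\Hc^D$ of this distance, where $D=\frac12\log2$ is the exponential growth rate of $\G$.

\subsection{Minkowski and Denjoy measures}

Let $w$ be a probability measure on $K$ with $0<w(e)<1$. Write
$$
w=p\,e+(1-p)\,\si\;,\qquad\text{and put}\qquad w^\dagger=(1-p)\,e+p\,\si\;,
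$$
where $p=w(e)$ and $\si$ is a probability measure on $\{b,\bb\}$. Let $\ka_\si$ be the law of the word $a\be_1a\be_2\cdots$ with independent $\si$-distributed letters $\be_i$, and let
$$
\nu_w=w\ka_\si\;.
$$
This is the law of the word \eqref{eq:word} whose letters are independent, with $k\sim w$ and $\be_i\sim\si$.

Cancelling the first letter of $a\be_1a\be_2\cdots$ leaves $\be_1\cdot a\be_2\cdots$. Hence $a\ka_\si=\si\ka_\si$, and, since $a^2=e$, also $a\si\ka_\si=\ka_\si$. So $a$ interchanges the two components of $\nu_w$, that is,
\begin{equation} \label{eq:a}
a\nu_w=w^\dagger\ka_\si\;.
\end{equation}

A measure $w$ on $K$ is \textsf{symmetric} if $w(b)=w(\bb)$. Clearly, $w^\dagger$ is symmetric whenever $w$ is.

\begin{prp} \label{prp:class}
The measure $\nu_w$ belongs to the conformal class if $w$ is symmetric, and is singular to this class otherwise.
\end{prp}

\begin{proof}
We first recall why $\nu_u$ belongs to the conformal class. A cylinder $C$ obtained by fixing $k,\be_1,\dots,\be_n$ in \eqref{eq:word} has measure $\nu_u(C)=2^{-n}/3$ and diameter $\exp(-2n-1)$ or $\exp(-2n-2)$, so that $\nu_u(C)\le(\diam C)^D\le3\nu_u(C)$. Any set of diameter in $(0,1)$ lies in a cylinder of the same diameter, and any open set is a disjoint union of arbitrarily small cylinders. By the regularity of $\nu_u$ it follows that $\nu_u\le\Hc^D\le3\nu_u$ on Borel sets.

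If $w$ is symmetric, then $\nu_w$ has the positive density $3w(k)$ with respect to $\nu_u$. Otherwise, by the strong law of large numbers, the frequency of $b$ among the letters $\be_i$ is $\si(b)\neq\frac12$ for $\nu_w$-almost every word, whereas it is $\frac12$ for $\nu_u$-almost every word.
\end{proof}

\section{Harmonic measure} \label{sec:2}

\subsection{The fixed point equation}

We use the following classical fact, see \textsc{Woess} \cite[Theorem~3.3]{Woess89} or \textsc{Kaimanovich} \cite[Theorems~7.4 and~7.6]{Kaimanovich00}: \emph{the harmonic measure of a non-degenerate probability measure $\mu$ on $\G$ is the only probability measure $\nu$ on $\p\G$ which is \textsf{$\mu$-stationary}, i.e., satisfies $\mu\nu=\nu$.}

Let $\Delta$ be the triangle of probability measures $w$ on $K$ such that $w\ge\frac12u$. Note that $\frac16\le w(e)\le\frac23$ on $\Delta$.

\begin{prp} \label{prp:fix}
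Let $\mu=\frac12(uc+\ph+\psi a)$, where $c\in\{e,a\}$, and $\ph,\psi$ are non-negative measures on $K$ whose masses add up to $1$. Then the equation
\begin{equation} \label{eq:fix}
2w=u+\ph w+\psi w^\dagger
\end{equation}
has a solution $w\in\Delta$, and for any such solution the measure $\nu_w$ is $\mu$-stationary.
\end{prp}

\begin{proof}
The map $w\mapsto\frac12(u+\ph w+\psi w^\dagger)$ is continuous on $\Delta$ and sends $\Delta$ to itself, so it has a fixed point by Brouwer's theorem. Since $uw=uw^\dagger=u$, formula \eqref{eq:a} gives, for any fixed point,
$$
\mu\nu_w=\tfrac12\bigl(u+\ph w+\psi w^\dagger\bigr)\ka_\si=w\ka_\si=\nu_w\;. \qedhere
$$
\end{proof}

\subsection{Singularity examples}

Both examples rest on two observations about a probability measure $w$ on $K$.
\begin{enumerate}
\item[(i)] \emph{If $w$ and $bw$ are both symmetric, then $w=u$.} Indeed, the symmetry of $w$ means that $w(b)=w(\bb)$, and that of $bw$ means that $w(e)=w(b)$.
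\item[(ii)] \emph{The measures $w$ and $w^\dagger$ are never both equal to $u$,} since $w(e)+w^\dagger(e)=1$.
\end{enumerate}

\begin{tme} \label{tme:convex}
The measure $\mu=t\mu_1+(1-t)\mu_2$ is non-degenerate for all $t\in[0,1]$. It is filling for $t=0$ and $t=1$, and its harmonic measure is singular to the conformal class for $0<t<1$.
\end{tme}

\begin{proof}
The support of $\mu=\frac12\bigl(ua+tb+(1-t)a\bigr)$ contains $a$ and $ba$, so that $\mu$ is non-degenerate. By Proposition~\ref{prp:fix}, the equation
\begin{equation} \label{eq:t}
2w=u+t\,bw+(1-t)\,w^\dagger
\end{equation}
has a solution in $\Delta$, and any such solution gives the harmonic measure $\nu_w$ of $\mu$. By Proposition~\ref{prp:class} we only have to decide whether $w$ is symmetric.

For $t=1$ there is the symmetric solution $w=u$. For $t=0$ there is the symmetric solution $w=\frac49e+\frac5{18}(b+\bb)$, for which $w^\dagger=\frac59e+\frac29(b+\bb)$.

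Let $0<t<1$, and suppose that a solution $w$ is symmetric. Then so is $w^\dagger$, and hence, by \eqref{eq:t} and because $t>0$, so is $bw$. Thus $w=u$ by (i). As $t<1$, equation \eqref{eq:t} now gives $w^\dagger=u$, which contradicts (ii).
\end{proof}

\begin{tme} \label{tme:conv}
The measure $\mu_3=a\mu_1a$ is non-degenerate and filling. The convolution $\mu_1\mu_3$ is non-degenerate, and its harmonic measure is singular to the conformal class.
\end{tme}

\begin{proof}
Being conjugate to $\mu_1$, the measure $\mu_3$ is non-degenerate. We have just seen that $\nu_u$ is $\mu_1$-stationary, so that $a\nu_u=\nu_{u^\dagger}$ is $\mu_3$-stationary. Since $u^\dagger$ is symmetric, $\mu_3$ is filling.

Further, $\mu_1\mu_3=\eta^2$, where $\eta=\mu_1a=\frac12(u+ba)$. The support of $\eta^2$ contains $b$ and $ba$, so that $\eta^2$ is non-degenerate. Proposition~\ref{prp:fix} provides $w\in\Delta$ such that
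\begin{equation} \label{eq:eta}
2w=u+bw^\dagger
\end{equation}
and $\eta\nu_w=\nu_w$. Then $\eta^2\nu_w=\nu_w$, so that $\nu_w$ is the harmonic measure of $\mu_1\mu_3$.

Suppose that $w$ is symmetric. Then so is $w^\dagger$, and, by \eqref{eq:eta}, so is $bw^\dagger$. Thus $w^\dagger=u$ by (i). Equation \eqref{eq:eta} now gives $w=u$, which contradicts (ii). Hence $\nu_w$ is singular to the conformal class by Proposition~\ref{prp:class}.
\end{proof}

Theorems-Examples \ref{tme:convex} and \ref{tme:conv} together are the Main Theorem.

\subsection{Concluding remarks}

\begin{rem}
Equation \eqref{eq:eta} can also be solved by hand. With $p=w(e)$ and $\alpha=\si(b)$, its values at $e$ and $b$ read $p(1+\alpha)=\frac13$ and $(1-p)(2\alpha-1)=\frac13$. So the frequency of $b$ among the letters $\be_i$ in the limit word of the walk $(\G,\mu_1\mu_3)$ is $\alpha=1/\sqrt2$.
\end{rem}

\begin{rem}
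The same proof works for $\ZZ_2*K$, where $K$ is any finite group with $|K|\ge3$, and the word distance is determined by $a$ and $K\setminus\{e\}$. One takes for $u$ the uniform distribution on $K$ and for $b$ any element of $K\setminus\{e\}$, replaces ``symmetric'' with ``constant on $K\setminus\{e\}$'', and puts $D=\frac12\log(|K|-1)$. Observation (i) holds because the sets $K\setminus\{e\}$ and $K\setminus\{b^{-1}\}$ overlap and cover $K$. The solution of \eqref{eq:t} for $t=0$ has $w(e)=\frac13(1+1/|K|)$.
\end{rem}

\begin{rem}
Question~G of \cite{FK25} asks whether a convex combination of \emph{symmetric} filling measures, i.e., of those with $\mu(g)=\mu(g^{-1})$, is filling. A negative answer follows from a much deeper result than those used above, due to \textsc{Blach\`ere -- Ha\"{\i}ssinsky -- Mathieu} \cite[Theorem~1.5]{BHM11} (see also \cite[Theorem~1.2]{GMM18}). For $\G$ it says that if $\mu$ is non-degenerate, finitely supported, symmetric and filling, then $\log F(g)+D|g|$ is bounded, where $F(g)$ is the probability that the walk ever visits $g$, and $|g|$ is the word length.

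The symmetric measure $\mu_0=\frac12(u+a)$ leads to the same equation \eqref{eq:fix} as $\mu_2$, so it is filling. Its conjugates are filling as well, because the conformal class is invariant under $\G$. Let
$$
g=(ba)^mb\;,\qquad \mu=t\mu_0+(1-t)\,g\mu_0g^{-1}\;,\qquad h=a\cdot gag^{-1}\;.
$$
Then $|h^n|=(4m+4)n$ and $F(h^n)\ge\bigl(t(1-t)/4\bigr)^n$ for $n\ge1$. Hence $\mu$ is not filling as soon as $t(1-t)>4^{-m}$, for instance, for $t=\frac12$ and $m=2$.
\end{rem}

\end{document}
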